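\documentclass[a4paper,11pt,preprint,sort&compress]{elsarticle}
\usepackage{amssymb,amsmath,mathrsfs}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Exact chromo-natural inflation in Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that chromo-natural inflation is not a consistent truncation of any four-dimensional two-derivative Supergravity with unconstrained multiplets, for any number of supersymmetries.
We then show that one higher-dimensional D-term removes the obstruction.
This gives explicit $N=1$ models that truncate exactly to chromo-natural inflation, with arbitrary analytic potential and gauge couplings, and with all additional scalars massive and decoupled from the linear perturbations.
We also give two-derivative models, with a doubled gauge group, that contain all the flat homogeneous chromo-natural cosmologies and their scalar perturbations.
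\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

An axion can descend slowly along a steep potential if it transfers its energy to a non-abelian gauge background.
This is the mechanism of chromo-natural inflation \cite{AW}, which combines ideas from natural inflation \cite{FFO} and gauge-flation \cite{MS}.
The original model and many of its variants have a lagrangian of the form\footnote{We set $M_P=1$, use the mostly plus signature and write $F^2=F^I_{\mu\nu}F^{I\mu\nu}$, $F\tilde F=F^I_{\mu\nu}\tilde F^{I\mu\nu}$. Subscripts $i,j$ on functions of $\phi$ denote derivatives.}
\begin{equation}\label{L0}
{\cal L}_0=\frac12R-\frac12D_\mu\phi^iD^\mu\phi^i-V(\phi)-\frac14\re\tau(\phi)\,F^2+\frac14\im\tau(\phi)\,F\tilde F .
\end{equation}
The real scalars $\phi^i$ are in an orthogonal, possibly trivial, representation of a compact gauge group with coupling $g$.
The functions $V$ and $\tau$ are gauge invariant and $\re\tau>0$.
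In \cite{AW} the group is SU(2), there is one neutral scalar and
\begin{equation}\label{cni}
V=\Lambda^4\left(1-\cos\frac{\phi}{f_\phi}\right),\qquad \tau=1+i\kappa\phi,\qquad \kappa=\frac{g_\phi}{f_\phi}.
\end{equation}
On a flat Robertson--Walker background one takes $A^I_0=0$ and $A^I_k=\delta^I_k\,a(t)Q(t)$.
With $E=\dot Q+HQ$, $B=gQ^2$ and a suitable orientation, one has $F^2=6(B^2-E^2)$ and $F\tilde F=-12EB$, and the matter equations are
\begin{equation}\label{frw}
\ddot\phi+3H\dot\phi+V'=-3\kappa EB,\qquad \dot E+2HE+2gQB=\kappa B\dot\phi .
\end{equation}
Stability of the scalar perturbations in slow roll requires $m_Q\equiv B/E>\sqrt2$ \cite{DP,AMW}.
The model (\ref{cni}) is disfavoured by the data \cite{AMW}, and this has motivated spectator \cite{DFF}, Higgsed \cite{Higgsed} and dilatonic \cite{OS} versions, as well as different potentials \cite{Pure}.
All of these are of the form (\ref{L0}), if the Higgs doublet of \cite{Higgsed} is kept as four real scalars.

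A Supergravity embedding was proposed by Dall'Agata \cite{D}, using the stabilizer construction of \cite{KYY,KLR,KLV}.
There the potential is even in the scalar partner of the axion, the saxion, and (\ref{L0}) is presented as a consistent truncation: its solutions should also solve the equations of the full theory.
Later work turned to string constructions of the spectator model \cite{MA,HZT} and to the origin of the large coupling $\kappa$ \cite{AFR,BRX}.
In particular, \cite{HZT} writes the background equations with a field-dependent gauge coupling and evolves the moduli numerically, without looking for an exact truncation.

The evenness of the potential is sufficient only when the vectors vanish.
Holomorphy couples the saxion to $F^2$, so the gauge background sources it, much as a Kaluza--Klein vector sources the radion \cite{DNPW}.
For this reason the truncation of the unconstrained models of \cite{D} is not consistent.
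The variant in \cite{D} that removes the saxion by a superfield constraint is not affected, but it realizes supersymmetry non-linearly.

Here we solve the problem for unconstrained multiplets.
In section \ref{sec:nogo} we prove that no choice of fields and couplings repairs the truncation at the two-derivative level, for any $N\geq1$.
This also settles, for consistent truncations, the question on extended Supergravity raised in \cite{D} on the basis of \cite{KN}.
Sections \ref{sec:natural} and \ref{sec:exact} contain the main result: after adding one D-term, every model (\ref{L0}) with analytic couplings and potential bounded below is an exact truncation of $N=1$ Supergravity.
In section \ref{sec:mirror} we show that the cosmological solutions can be lifted exactly even without this term.

\section{An obstruction in two-derivative Supergravity}
\label{sec:nogo}

We begin with the basic model of \cite{D}.
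It has a chiral field $\Phi=(\alpha+i\phi)/\sqrt2$, a stabilizer $S$ and the gauge kinetic function $f=1+\sqrt2\kappa\Phi$.
At $S=0$,
\begin{equation}
{\cal V}=\Lambda^4e^{\alpha^2}\left(\cosh\frac{\alpha}{f_\phi}-\cos\frac{\phi}{f_\phi}\right),\qquad \re f=1+\kappa\alpha ,
\end{equation}
and the saxion obeys
\begin{equation}\label{saxion}
\ddot\alpha+3H\dot\alpha+\partial_\alpha{\cal V}=\frac32\,\kappa\,(E^2-B^2).
\end{equation}
Thus $\alpha=0$ requires $m_Q^2=1$, which is outside the stable range.

A slow-roll estimate shows that the effect is large.
If we neglect the time derivatives of the two scalars, their equations give $\partial_\alpha{\cal V}/|\partial_\phi{\cal V}|=-(m_Q^2-1)/(2m_Q)$.
For $m_Q>\sqrt2$ the saxion is therefore negative, and $\re f>0$ needs $|\alpha|<f_\phi/g_\phi$.
For $g_\phi\gg1$ this is possible only if
\begin{equation}
\left|\sin\frac{\phi}{f_\phi}\right|\lesssim\frac{2\sqrt2\,(1+4f_\phi^2)}{g_\phi}.
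\end{equation}
The right-hand side is about $0.014$ for the values $g_\phi=200$, $f_\phi=0.01$ of \cite{AW}.

We now give an exact and general argument.
In an electric frame, which always exists \cite{dWST}, the bosonic lagrangian of a two-derivative gauged Supergravity is
\begin{align}\label{Lgen}
{\cal L}={}&\frac12R-\frac12G_{rs}D_\mu X^rD^\mu X^s-{\cal V}(X)\nonumber\\
&-\frac14\re f_{\Lambda\Sigma}\,F^\Lambda F^\Sigma+\frac14\im f_{\Lambda\Sigma}\,F^\Lambda\tilde F^\Sigma+{\cal L}_{CS},
\end{align}
where ${\cal L}_{CS}$ contains possible scalar-independent Chern--Simons terms.
By a truncation to chromo-natural inflation we mean an ansatz
\begin{equation}\label{ansatz}
X^r=X^r(\phi),\qquad A^\Lambda_\mu=e^\Lambda_I\,A^I_\mu ,
\end{equation}
with the same spacetime metric, where the constant vectors $e_I$ embed su(2) in the gauge algebra and this su(2) fixes the points $X(\phi)$.
The truncation is consistent if it maps solutions to solutions.
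Diagonal embeddings, kinetic mixing and curved scalar trajectories are all allowed.
We prove the following statement.

\medskip
\noindent\emph{Let $V\geq0$ and $\tau=1+i\kappa\phi$ with $\kappa\neq0$. No two-derivative Supergravity with $N\geq1$ and unconstrained multiplets has a consistent truncation (\ref{ansatz}) to (\ref{L0}). This remains true if one only asks that all the solutions of (\ref{frw}) be lifted.}
\medskip

Set $\hat f=\frac13\sum_I e_I^Tf\,e_I$.
On isotropic configurations the scalar equations of (\ref{Lgen}) are
\begin{equation}
(\ddot\phi+3H\dot\phi)X'+\dot\phi^2\,\nabla_\phi X'+\nabla{\cal V}=\frac32(E^2-B^2)\nabla\re\hat f-3EB\,\nabla\im\hat f,
\end{equation}
where gradients and covariant derivatives refer to $G_{rs}$.
We eliminate $\ddot\phi+3H\dot\phi$ by (\ref{frw}).
The initial values of $\phi$, $\dot\phi$, $Q$ and $E$ are free, since the Friedmann equation only fixes $H$.
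The coefficients of $\dot\phi^2$, $E^2-B^2$ and $EB$ must then vanish separately:
\begin{equation}\label{cond}
\nabla_\phi X'=0,\qquad \nabla\re\hat f=0,\qquad \nabla\im\hat f=\kappa X' .
\end{equation}
Comparing the two Friedmann equations gives $|X'|=1$.

For $N=1$ the function $\hat f$ is holomorphic on a K\"ahler manifold.
The Cauchy--Riemann equations imply
\begin{equation}\label{CR}
|\nabla\re\hat f|=|\nabla\im\hat f| ,
\end{equation}
and (\ref{cond}) gives $\kappa=0$.
Note that it is enough to have (\ref{CR}) at one point of the curve.

For $N=2$ the matrix $f$ is $i{\cal N}$ or its conjugate, depending on the orientation.
The period matrix ${\cal N}$ is independent of the hypermultiplets, but it is not holomorphic.
We use the following identities of special geometry for the covariantly holomorphic section $(L^\Lambda,M_\Lambda)$ \cite{N2,FVP}:
\begin{equation}\label{special}
M={\cal N}L,\qquad D_{\bar m}\bar M={\cal N}D_{\bar m}\bar L,\qquad D_nD_{\bar m}(\bar L,\bar M)=g_{n\bar m}(\bar L,\bar M).
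\end{equation}
Moreover, the vectors $D_{\bar m}\bar L$ are a basis of the kernel of the linear form $\ell(v)=v^T(\im{\cal N})\bar L$.
Acting with $D_n$ on the second identity we find
\begin{equation}
(\partial_n{\cal N})\,D_{\bar m}\bar L=-2i\,g_{n\bar m}\,(\im{\cal N})\bar L ,
\end{equation}
so that $v^T(\partial_n{\cal N})v=0$ whenever $\ell(v)=0$.
At a point fixed by su(2), the matrix $\im{\cal N}$ is invariant and $L$ is invariant up to a phase.
The phase is trivial, because su(2) has no non-trivial one-dimensional representations.
Hence $\ell$ is invariant under the adjoint action of su(2), and it vanishes on each $e_I$, which is proportional to the commutator of the other two.
It follows that $e_I^T(\partial_n{\cal N})e_I=0$ at every point of the curve and for every direction $n$.
So (\ref{CR}) holds there, and again $\kappa=0$.

For $N\geq3$ we also need the vector equations.
Write $f={\sf R}+i{\sf J}$.
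In the equation for $A^\Lambda_k$ the scalar current vanishes, and the only terms that do not depend just on $\phi$, $Q$ and $E$ are
\begin{equation}
(\dot E+2HE)\,{\sf R}e_k+\dot\phi\,(E\,{\sf R}'e_k-B\,{\sf J}'e_k).
\end{equation}
After using (\ref{frw}), the coefficients of $\dot\phi E$ and $\dot\phi B$ give
\begin{equation}\label{vec}
{\sf R}'e_I=0,\qquad {\sf J}'e_I=\kappa\,{\sf R}e_I .
\end{equation}
The scalar manifold is now a non-compact symmetric space, and \cite{GZ,Trigiante}
\begin{equation}
{\cal M}\equiv\begin{pmatrix}{\sf R}+{\sf J}{\sf R}^{-1}{\sf J}&{\sf J}{\sf R}^{-1}\\ {\sf R}^{-1}{\sf J}&{\sf R}^{-1}\end{pmatrix}={\mathbb L}\,{\mathbb L}^T ,
\end{equation}
up to a conventional sign of ${\sf J}$.
Here ${\mathbb L}$ is a constant matrix times the coset representative, in a basis where the non-compact generators are real and symmetric.
By (\ref{cond}) the curve is a geodesic, so ${\cal M}={\mathbb L}_0e^{2\phi p}\,{\mathbb L}_0^T$ with $p=p^T$ constant.
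By (\ref{vec}) the non-zero vector $c={\sf R}e_1$ is constant.
For $v=(0,c)$ and $w={\mathbb L}_0^Tv$ we have
\begin{equation}
{\cal M}v=({\sf J}e_1,e_1),\qquad w^Te^{2\phi p}w=v^T{\cal M}v=c^Te_1 .
\end{equation}
Two derivatives of the second relation give $|p\,e^{\phi p}w|^2=0$, that is $pw=0$.
Then ${\cal M}v$ is constant and ${\sf J}'e_1=0$.
Now (\ref{vec}) gives $\kappa=0$, which completes the proof.

\section{The scalar sector in Supergravity}
\label{sec:natural}

We first embed the scalar part of (\ref{L0}).
We will see in the next section that supersymmetry has to remain broken at the end of inflation, so we allow for a gravitino mass $m>0$.

Let $V$ be real analytic, choose $m$ such that $V>-3m^2$ and define
\begin{equation}
\rho(\phi)=\sqrt{V(\phi)+3m^2}.
\end{equation}
We take unconstrained chiral multiplets $\Phi^i=(\alpha^i+i\phi^i)/\sqrt2$, in the complexification of the representation of the $\phi^i$, and a singlet $S$.
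With $\alpha^2=\alpha^i\alpha^i$ and constants $\zeta,b\geq0$, the model is
\begin{align}
K&=\alpha^2+|S|^2-\frac{m}{\rho(\phi)}\,|S|^2(S+\bar S)-\zeta\,\alpha^2|S|^2-b\,|S|^4,\label{K}\\
W&=m+S\,\rho(\phi-i\alpha).\label{W}
\end{align}
The superpotential is holomorphic because $\phi-i\alpha=-i\sqrt2\,\Phi$, and the coefficient of $S$ is an ``imaginary'' holomorphic function in the sense of \cite{D}.
The quartic terms are those of \cite{KLR}, and superpotentials of this type are familiar for nilpotent $S$ \cite{Nil}.
The cubic term is there to cancel the tadpole of the dynamical field $S$.
As usual with quartic stabilization, the model is defined in a neighbourhood of $\alpha^i=S=0$, where the K\"ahler metric is positive.

We denote by $O_n$ the terms of total degree at least $n$ in $\alpha^i$, $S$, $\bar S$ and their derivatives.
Derivatives with respect to $\phi^i$ do not lower this degree.
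With $S=x+iy$ and $\sigma=\alpha^i\rho_i$, the metric satisfies
\begin{align}
K_{i\bar\jmath}&=\delta_{ij}(1-\zeta|S|^2)+O_3,\qquad K_{i\bar S}=O_2,\nonumber\\
K^{S\bar S}&=1+\frac{4mx}{\rho}+\frac{16m^2x^2}{\rho^2}+\zeta\alpha^2+4b|S|^2+O_3,\label{metric}
\end{align}
and the K\"ahler covariant derivatives are
\begin{align}
D_iW={}&\sqrt2\,(m\alpha^i-iS\rho_i)+O_2,\nonumber\\
D_SW={}&\rho-i\sigma+m\bar S-\frac12\alpha^i\alpha^j\rho_{ij}+\rho|S|^2-\frac{m^2}{\rho}(2|S|^2+\bar S^2)+O_3.\label{DW}
\end{align}
Up to $O_3$, the contributions to $e^{-K}V_F$ are therefore
\begin{align}
K^{S\bar S}|D_SW|^2={}&\rho^2+6m\rho x+19m^2x^2-m^2y^2+2my\sigma+\sigma^2\nonumber\\
&-\rho\,\alpha^i\alpha^j\rho_{ij}+\zeta\rho^2\alpha^2+(2+4b)\rho^2|S|^2,\nonumber\\
K^{i\bar\jmath}D_iW\,\overline{D_jW}={}&2m^2\alpha^2+4my\sigma+2\rho_i\rho_i|S|^2,\nonumber\\
-3|W|^2={}&-3m^2-6m\rho x-6my\sigma-3\rho^2|S|^2 .
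\end{align}
Both the linear term and the mixing between $y$ and $\alpha^i$ cancel in the sum.
Multiplying by $e^K=1+\alpha^2+|S|^2+O_3$ and using $V_{ij}=2\rho_i\rho_j+2\rho\rho_{ij}$, we obtain
\begin{equation}\label{VF}
V_F=V(\phi)+\frac12(m_\alpha^2)_{ij}\,\alpha^i\alpha^j+m_x^2\,x^2+m_y^2\,y^2+O_3,
\end{equation}
with
\begin{align}
(m_\alpha^2)_{ij}&=(2\zeta\rho^2+2V+4m^2)\,\delta_{ij}+4\rho_i\rho_j-V_{ij},\nonumber\\
m_x^2&=4b\rho^2+2\rho_i\rho_i+16m^2,\label{masses}\\
m_y^2&=4b\rho^2+2\rho_i\rho_i-4m^2.\nonumber
\end{align}
If the scalars are charged, with real antisymmetric generators $T_I$, the moment maps are, up to an overall sign,
\begin{equation}\label{moment}
{\cal P}_I=g\,\alpha^i(T_I\phi)^i+O_3 .
\end{equation}
Neither the kinetic terms nor the potential contain terms linear in $\alpha^i$ or $S$.

\section{Chromo-natural inflation as an exact truncation}
\label{sec:exact}

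We now add the vector multiplets.
We take $\tau$ real analytic and choose the holomorphic gauge kinetic function
\begin{equation}\label{f}
f=\tau(\phi-i\alpha)=\tau+r-\frac12\alpha^i\alpha^j\tau_{ij}+O_3,\qquad r\equiv-i\alpha^i\tau_i .
\end{equation}
The term $r$ is the source found in (\ref{saxion}).
To cancel it we let the K\"ahler potential depend on the square of the gauge field-strength multiplet.
This multiplet has long been used in the same way to describe gaugino condensation \cite{FGN} and to build Born--Infeld actions \cite{CF}.
Higher-dimensional couplings to the goldstino multiplet are also known to generate superfield constraints when their coefficients diverge \cite{DDF}.
Here all coefficients are finite and no component is removed.

We use the superconformal calculus of \cite{FVP}, with chiral compensator $S_0$.
Let ${\cal W}^2$ be the gauge-invariant chiral multiplet of Weyl weight 3 whose lowest component is proportional to $\bar\lambda^IP_L\lambda^I$.
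When the fermions vanish only its auxiliary component survives, and we normalize this to be
\begin{equation}\label{u}
u=-\frac18\,(F^2+iF\tilde F)+\frac14D^ID^I .
\end{equation}
The standard bosonic gauge lagrangian is then $fu+{\rm c.c.}$
The multiplet $U={\cal W}^2/S_0^3$ is chiral of weight zero, like the matter multiplets $z^M=(\Phi^i,S)$.
For any gauge-invariant function $\Xi(z,\bar z)$ we can therefore write the locally supersymmetric lagrangian
\begin{equation}\label{action}
{\cal L}=\left[-3S_0\bar S_0\,e^{-\hat K/3}\right]_D+\left[S_0^3\,\hat W\right]_F,
\end{equation}
where
\begin{align}
\hat K&=K+\Xi\,U+\bar\Xi\,\bar U+C\,U\bar U,\qquad C=K^{M\bar N}\,\partial_M\bar\Xi\;\partial_{\bar N}\Xi,\nonumber\\
\hat W&=W+fU .\label{hat}
\end{align}
For $\Xi=0$ this is ordinary two-derivative Supergravity.

Setting the fermions to zero is always consistent, and the bosonic part of (\ref{action}) can be computed exactly.
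The lowest component of $U$ vanishes, so the Einstein term, the scalar kinetic terms and the coupling $D^I{\cal P}_I$ are those determined by $K$.
Let $h^0$ and $h^A=(h^M,h^U)$ be the auxiliary fields of $S_0$ and of $(z^M,U)$.
In the Einstein gauge $S_0=e^{K/6}$ we have $h^U=e^{-K/2}u$.
With $\tilde h=h^0-\frac13S_0\hat K_Ah^A$, the remaining terms are
\begin{equation}
-3e^{-K/3}|\tilde h|^2+\hat K_{A\bar B}h^A\bar h^{\bar B}+\left(3e^{K/3}W\tilde h+e^{K/2}h^AD_A\hat W+{\rm c.c.}\right).
\end{equation}
At $U=0$ one has $\hat K_{U\bar N}=\partial_{\bar N}\Xi$, $\hat K_{U\bar U}=C$ and $D_U\hat W=f+\Xi W$.
Eliminating $\tilde h$ leaves
\begin{equation}
3e^K|W|^2+K_{M\bar N}h^M\bar h^{\bar N}+e^{-K}C|u|^2+\left[h^MJ_M+(f+\Xi W)\,u+{\rm c.c.}\right],
\end{equation}
where $J_M=e^{K/2}D_MW+e^{-K/2}\,\bar u\,\partial_M\bar\Xi$.
Eliminating $h^M$ replaces the terms that contain it by $-K^{M\bar N}J_M\bar J_{\bar N}$.
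Our choice of $C$ cancels the $|u|^2$ terms, and the result is $-V_F+(f_{\rm eff}\,u+{\rm c.c.})$, with
\begin{equation}\label{feff}
f_{\rm eff}=f+{\cal D}\,\Xi,\qquad {\cal D}\equiv W-K^{M\bar N}D_MW\,\partial_{\bar N}.
\end{equation}
The bosonic lagrangian is thus exactly of the standard two-derivative form, with $f$ replaced by the non-holomorphic function $f_{\rm eff}$.
In particular, the $D^I$ appear quadratically and give the potential ${\cal P}_I{\cal P}_I/(2\re f_{\rm eff})$.

It remains to choose $\Xi$.
From (\ref{metric}) and (\ref{DW}),
\begin{align}
{\cal D}={}&(m+O_1)-(\rho-i\sigma+2mS+3m\bar S+O_2)\,\partial_{\bar S}\nonumber\\
&-(m\alpha^j-iS\rho_j+O_2)\left(\frac{\partial}{\partial\alpha^j}+i\frac{\partial}{\partial\phi^j}\right).
\end{align}
The only part of ${\cal D}$ that lowers the degree is $-\rho\,\partial_{\bar S}$.
Since $\rho>0$, an unwanted term of $f_{\rm eff}$ can be cancelled at its own order by integrating it in $\bar S$.
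The first step gives
\begin{equation}
f+{\cal D}\left(\frac{r\bar S}{\rho}\right)=\tau+\Delta+O_3,
\end{equation}
where
\begin{equation}
\Delta=-\frac12\alpha^i\alpha^j\tau_{ij}+\frac{r}{\rho}\,(i\sigma-2mS-3m\bar S)+\frac{\rho_i\tau_i}{\rho}\,|S|^2 .
\end{equation}
Adding $\rho^{-1}\int_0^{\bar S}\Delta\,d\bar S$ we arrive at
\begin{equation}\label{Xi}
\Xi=\frac{\bar S}{\rho}\left[r-\frac12\alpha^i\alpha^j\tau_{ij}+\frac{r}{\rho}\left(i\sigma-2mS-\frac32m\bar S\right)+\frac{\rho_i\tau_i}{2\rho}\,|S|^2\right],
\end{equation}
for which $f_{\rm eff}=\tau(\phi)+O_3$.
This $\Xi$ is gauge invariant because $\alpha^i$ and $\phi^i$ rotate in the same way.

Combining this result with (\ref{metric}), (\ref{VF}) and (\ref{moment}), the complete bosonic lagrangian is
\begin{align}\label{final}
{\cal L}={}&{\cal L}_0-\frac12(D\alpha)^2-\frac12(m_\alpha^2)_{ij}\alpha^i\alpha^j-\frac{g^2}{2\re\tau}\sum_I(\alpha\cdot T_I\phi)^2\nonumber\\
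&-|\partial S|^2-m_x^2x^2-m_y^2y^2+\frac\zeta2\,(D\phi)^2|S|^2+O_3 .
\end{align}
It has no term linear in $\alpha^i$ or $S$, whatever the values of the other fields.
At $\alpha^i=S=0$ their equations hold identically, and the other equations are those of ${\cal L}_0$.
For the same reason the action for small fluctuations does not mix the two sets of fields.
We have proved our main result.

\medskip
\noindent\emph{Let $V$ and $\tau$ be real analytic and gauge invariant, with $V>-3m^2$ and $\re\tau>0$.
Every solution of (\ref{L0}), supplemented by $\alpha^i=S=0$, is an exact solution of the $N=1$ Supergravity (\ref{action}) defined by (\ref{K}), (\ref{W}), (\ref{f}) and (\ref{Xi}).
Around any such solution, the linear bosonic perturbations are those of (\ref{L0}) together with the decoupled scalars in (\ref{final}).}
\medskip

\noindent No symmetry of the solution and no slow-roll approximation is needed.
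The linear scalar and tensor spectra of the models \cite{AW,DFF,Higgsed,OS,Pure} are therefore reproduced exactly.

The additional scalars can be made heavy along the whole evolution, including the final Minkowski vacuum.
Suppose that $V\geq0$, $V_{ij}\leq\mu^2\delta_{ij}$ and $(D\phi)^2\leq\nu^4$ on the solution.
For neutral homogeneous scalars one can take $\nu=0$.
Since $\rho^2\geq3m^2$, equations (\ref{masses}) and (\ref{final}) show that all their squared masses are at least $M^2$ if
\begin{equation}\label{stab}
\zeta\geq\frac{M^2+\mu^2}{6m^2},\qquad b\geq\frac13+\frac{2M^2+\zeta\nu^4}{24m^2}.
\end{equation}

For the original model (\ref{cni}) we have $f=1+\sqrt2\kappa\Phi$, as in \cite{D}, and
\begin{align}
\rho^2&=3m^2+\Lambda^4\left(1-\cos\frac{\phi}{f_\phi}\right),\nonumber\\
\Xi&=\frac{\kappa\bar S}{\rho}\left[\alpha-\frac{m\alpha}{\rho}\left(2S+\frac32\bar S\right)+\frac{i\rho'}{\rho}\left(\alpha^2+\frac12|S|^2\right)\right].
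\end{align}
The new coupling is regular for all $\phi$ and respects the periodicity of the axion.
Here $\mu=\Lambda^2/f_\phi$, so $m\sim M\sim\mu$ needs only $\zeta$ and $b$ of order one.
For $f_\phi\ll1$ these masses are far above the Hubble scale.
The leading new operator, $\kappa\rho^{-1}\int d^4\theta\,\alpha\bar S\,{\cal W}^2$, has dimension seven.
Its scale $(\rho/\kappa)^{1/3}$ lies between the supersymmetry breaking scale $\sqrt\rho$ and the scale $1/\kappa$ already present in (\ref{L0}).

Broken supersymmetry is necessary in any theory of the form (\ref{action})--(\ref{hat}) that truncates to (\ref{cni}).
Indeed, for arbitrary $K$, $W$, $f$ and $\Xi$, the identity $\partial_{\bar P}D_MW=K_{M\bar P}W$ gives
\begin{equation}
\partial_{\bar P}f_{\rm eff}=-D_MW\;\partial_{\bar P}\left(K^{M\bar N}\partial_{\bar N}\Xi\right).
\end{equation}
If $D_MW$ vanished at one point of the axion line, (\ref{CR}) would hold there and the argument of section \ref{sec:nogo} would give $\kappa=0$.
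At the Minkowski minimum we must then have $W\neq0$, which is the reason for introducing $m$.

\section{Mirror models in two-derivative Supergravity}
\label{sec:mirror}

If we only want to lift solutions with a reflection symmetry, we can keep $\Xi=0$ and give up the form (\ref{ansatz}) of the ansatz.
The idea is that $F^2$ and $F\tilde F$ have opposite parity.
Two gauge sectors exchanged by parity, as in left-right symmetric models \cite{SM}, can then add their forces on the axion and cancel those on the saxion.

Let the scalars be neutral, with $K$ and $W$ as in (\ref{K}) and (\ref{W}).
We may now also take $m=0$, with $\rho$ any real analytic square root of $V$, which includes the superpotential of \cite{D}.
We introduce two copies $A_\pm$ of the gauge fields, with the same coupling $g$ and
\begin{equation}\label{fpm}
f_+=\frac12\,\tau(\phi-i\alpha),\qquad f_-=\frac12\,\bar\tau(\phi-i\alpha),
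\end{equation}
where $\bar\tau$ is the analytic continuation of $\overline{\tau(\phi)}$.
For the model (\ref{cni}) this is simply $f_\pm=\frac12(1\pm\sqrt2\kappa\Phi)$.

\medskip
\noindent\emph{Let $(g_{\mu\nu},\phi^i,A)$ solve (\ref{L0}), and let $P$ be an orientation-reversing isometry that leaves the functions $\phi^i$, $F^2$ and $F\tilde F$ invariant.
Then the same $g_{\mu\nu}$ and $\phi^i$, with $A_+=A$, $A_-=P^*A$ and $\alpha^i=S=0$, solve the two-derivative Supergravity defined by (\ref{K}), (\ref{W}) and (\ref{fpm}).}
\medskip

To see this, note that at $\alpha^i=S=0$ the lagrangian is
\begin{equation}
\frac12\,{\cal L}_0[A_+;\tau]+\frac12\,{\cal L}_0[A_-;\bar\tau].
\end{equation}
The first term is stationary by assumption.
The second is stationary because $P$ maps solutions with coupling $\tau$ to solutions with coupling $\bar\tau$, while leaving $g_{\mu\nu}$ and $\phi^i$ unchanged.
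By section \ref{sec:natural}, the only term linear in $\alpha^i$ or $S$ comes from (\ref{fpm}).
It equals
\begin{equation}
\alpha^i\,\im\left(\tau_i\,u_++\bar\tau_i\,u_-\right),
\end{equation}
with $u_\pm$ given by (\ref{u}) at $D^I=0$.
Since $u_-=\bar u_+\circ P=\bar u_+$, the bracket is real and this term vanishes.

With $P:\vec x\to-\vec x$ the result covers all homogeneous solutions of Bianchi type I, and in particular every solution of (\ref{frw}), from the onset of inflation to the final oscillations.
With $P:x^1\to-x^1$ it covers all plane-symmetric solutions depending on $t$ and $x^3$.
A single Fourier mode of a scalar cosmological perturbation is plane symmetric, and the proof applies order by order.
Hence the linear scalar perturbations of chromo-natural inflation lift as well.

The mirror model also has modes that distinguish the two gauge sectors.
We examine the homogeneous and isotropic ones for $\tau=1+i\kappa\phi$ at leading order in slow roll, treating $H$, $Q$ and $m_\alpha^2$ as constants.
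For $A^I_{\pm k}=\pm\delta^I_k\,aQ_\pm$ the gauge lagrangian is
\begin{equation}
\sum_\pm\left[\frac34(1\pm\kappa\alpha)(E_\pm^2-B_\pm^2)-\frac32\kappa\phi\,E_\pm B_\pm\right].
\end{equation}
We set $Q_\pm=Q\pm q$ and use the background relation $\kappa gQ\dot\phi=2H^2(1+m_Q^2)$.
The linear equations are
\begin{align}
\ddot q+3H\dot q+2H^2(m_Q^2-1)\,q&=-\kappa HQ\left[\dot\alpha+2H(1+m_Q^2)\,\alpha\right],\nonumber\\
\ddot\alpha+3H\dot\alpha+m_\alpha^2\,\alpha&=3\kappa HQ\left[\dot q+H(1-2m_Q^2)\,q\right].
\end{align}
For solutions proportional to $e^{sHt}$, the variable $\omega=s^2+3s$ satisfies
\begin{equation}
(\omega+2m_Q^2-2)\left(\omega+\frac{m_\alpha^2}{H^2}\right)+3\kappa^2Q^2\left[\omega-2(m_Q^2+1)(2m_Q^2-1)\right]=0.
\end{equation}
For $m_Q>1$ the left-hand side is negative at $\omega=2-2m_Q^2<0$, so both roots are real and the smaller one is negative.
All the modes decay precisely when the larger root is also negative, that is when the left-hand side is positive at $\omega=0$:
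\begin{equation}
m_\alpha^2>3\kappa^2H^2Q^2\,\frac{(m_Q^2+1)(2m_Q^2-1)}{m_Q^2-1}.
\end{equation}
This is achieved by increasing $\zeta$, which does not affect the background.
We have not studied the stability of the other additional modes.
The tensor sector necessarily differs from that of (\ref{L0}), because the background preserves a parity symmetry and so has equal power in the two helicities.

In summary, chromo-natural inflation is not a consistent truncation of two-derivative Supergravity, but it becomes one after adding the D-term (\ref{hat}), and its cosmological solutions are already exact solutions of the mirror models.
These results are classical.
The cancellation in the mirror models follows from a symmetry, whereas the function (\ref{Xi}) is tuned, and we have not computed its radiative corrections or the production of fermions.
The obstruction concerns exact truncations and leaves room for approximate descriptions with a very heavy saxion.
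Finally, neither construction explains the large value of $\kappa$ \cite{AFR,BRX}, which remains a question for an ultraviolet completion.

\end{document}
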